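# A short, self-contained proof of the bilinear Bogolyubov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the bilinear Bogolyubov theorem of Bienvenu–Lê and Gowers–Milićević using only Parseval's identity, Hölder's inequality and linear algebra. One extremal choice replaces the Balog–Szemerédi–Gowers theorem, the Freiman–Ruzsa theorem and all iteration. The proof uses the original sequence of operations and improves the known bounds for that sequence.

## 1. Introduction

Fix a prime $p$; implied constants depend only on $p$. Let $V=\mathbb F_p^n$. For $P\subset V\times V$, the operation $\phi_H$ replaces each row $P_y=\{x:(x,y)\in P\}$ by $2P_y-2P_y=P_y+P_y-P_y-P_y$. The operation $\phi_V$ does the same to each column.

**Theorem 1.** *Let $P\subset V\times V$ have density $\delta>0$. Let $d$ be an integer with $p^d\ge 2/\delta$ such that, for every $B\subset V$ of density at least $\delta/2$, the set $2B-2B$ contains a subspace of codimension at most $d$. One may always take $d=\lceil 4\delta^{-2}\rceil$.*

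*Then there are subspaces $W_1,W_2\le V$ of codimensions $r_1,r_2$ and bilinear forms $Q_1,\dots,Q_{r_3}$ on $W_1\times W_2$ such that*
$$\phi_H\phi_V\phi_H(P)\supset\{(x,y)\in W_1\times W_2: Q_1(x,y)=\dots=Q_{r_3}(x,y)=0\},$$
*where*
$$r_1+r_3\le d,\qquad r_2\le p^{O(d^2)}.$$

### Previous results

Write $\ell=\log(2/\delta)$ and $r=\max(r_1,r_2,r_3)$.

- Bienvenu and Lê [1, Theorem 2] proved this inclusion with $r\le\exp\exp\exp(\ell^{O(1)})$. They noted that their proof gives $r_1,r_3\le \ell^{O(1)}$.
- Independently, Gowers and Milićević [5] gave a shorter proof with $r\le\exp\exp(\ell^{O(1)})$.
- Hosseini and Lovett [7] obtained $r=O(\ell^{80})$, but for a longer sequence of operations. For $p=2$ and a still longer sequence, Polcyn, Reiher and Schoen [10, Theorem 5.3] obtained $O(\ell^8)$.

The proofs in [1], [5] and [7] each quote the Balog–Szemerédi–Gowers theorem and Sanders's form [11] of the Freiman–Ruzsa theorem. They apply these repeatedly to extract affine maps one at a time. A further argument then passes from a dense set of rows to a subspace of rows. Milićević [9] avoided Freiman's theorem in the special case where all rows and columns of $P$ are already subspaces.

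### What is new

Sections 2 and 3 are a complete proof of Theorem 1. They quote no result from additive combinatorics and use no iteration, regularity lemma or rank reduction. The subspace of rows and all the linear maps are obtained together.

With $d=\lceil4\delta^{-2}\rceil$ we get $r\le\exp\exp(O(\ell))$. This already proves the theorem of [1] in full, with one exponential fewer.

One may instead insert Sanders's bound $d=O(\ell^4)$ for the linear theorem [11, 12]. This gives
$$r_1+r_3=O(\ell^4),\qquad r_2\le\exp(O(\ell^8)),$$
which recovers the remark in [1] about $r_1,r_3$ and improves the bound of [5].

The appendix, which is not needed for Theorem 1, shows that quoting deeper results in place of Lemma 3 gives $r_2=O(d^{12})$. This proves the polylogarithmic conjecture [1, Conjecture 3] for the original operations. To my knowledge it was previously known only for longer sequences.

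### The idea and its sources

After the first operation, many rows $y$ contain a subspace $U_y^\perp$ with $\dim U_y\le d$. We consider sets $\Gamma$ of tuples $(y,u_1,\dots,u_k)$, where the $u_i$ are independent vectors in $U_y$. We choose $\Gamma$ to maximise a weighted additive energy.

Maximality has two effects. It forces $2\Gamma-2\Gamma$ to be exactly a subspace, which supplies the linear maps. It also forces the remaining vectors of the spaces $U_y$ to have so little additive structure that a union bound disposes of them.

The slicing in Lemma 3 is adapted from Green and Tao's energy-increment argument in $\mathbb F_2^n$ [6]. Step 1 below is as in [1], and the two integer weights in our score correspond to the two kinds of iteration step there. The idea of intersecting two sums of the spaces $U_y$ comes from [7].

## 2. Additive energy

Let $G=\mathbb F_p^m$, with the standard dot product, and let $\omega=e^{2\pi i/p}$. A *representation* of $s\in G$ is a quadruple $(a_1,a_2,a_3,a_4)$ with $a_1+a_2-a_3-a_4=s$.

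For $S\subset G$, let $R_S(s)$ be the number of representations of $s$ in $S^4$. The *energy* of $S$ is $E(S)=R_S(0)$. For nonempty $S$, put $e(S)=E(S)/|S|^3$, so that $e(S)\le1$.

With $\widehat S(t)=\sum_{a\in S}\omega^{t\cdot a}$, orthogonality gives
$$R_S(s)=\mathbb E_{t\in G}|\widehat S(t)|^4\omega^{-t\cdot s},\qquad \mathbb E_{t\in G}|\widehat S(t)|^2=|S|.\tag{1}$$
The same formula for four different sets, followed by Hölder's inequality, gives
$$\#\{\text{representations of $s$ in }S_1\times S_2\times S_3\times S_4\}\le\prod_{i=1}^4E(S_i)^{1/4}.\tag{2}$$
If $S$ lies in a coset of a subspace $F$, then $|S+S|\le|F|$, so Cauchy–Schwarz gives
$$e(S)\ge|S|/|F|.\tag{3}$$

The following classical lemma justifies the choice $d=\lceil4\delta^{-2}\rceil$.

**Lemma 2** (Bogolyubov [3]). *If $B\subset G$ has density $\beta>0$, then $2B-2B$ contains a subspace of codimension at most $\beta^{-2}$.*

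*Proof.* Let $\Delta=\{t:|\widehat B(t)|^2\ge\beta|B|^2\}$. Then $0\in\Delta$, and $|\Delta|\le\beta^{-2}$ by (1). For $s\in\Delta^\perp$,
$$|G|\,R_B(s)\ge|B|^4-\sum_{t\notin\Delta}|\widehat B(t)|^4>|B|^4-\beta|B|^2\cdot|G||B|=0.\qquad\square$$

The next lemma produces all the remaining linear structure.

**Lemma 3.** *Let $0<\varepsilon<1$, and let $\Gamma\subset G$ be nonempty. Suppose that*
$$E(S)\le(|S|/|\Gamma|)^{3-\varepsilon}E(\Gamma)\quad\text{for all }S\subset\Gamma.$$
*Then $R_\Gamma(s)\ge E(\Gamma)-2p^3\varepsilon|\Gamma|^3$ for every $s\in\operatorname{span}(\Gamma-\Gamma)$.*

*Proof.* By (1),
$$E(\Gamma)-R_\Gamma(s)=\mathbb E_t|\widehat\Gamma(t)|^4(1-\omega^{-t\cdot s}).$$
If $a\mapsto t\cdot a$ is constant on $\Gamma$, then $t\cdot s=0$, so $t$ contributes nothing. Since $\mathbb E_t|\widehat\Gamma(t)|^2=|\Gamma|$, it suffices to prove that
$$|\widehat\Gamma(t)|^2\le p^3\varepsilon|\Gamma|^2\tag{4}$$
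for every other $t$.

Fix such a $t$. For $i,h\in\mathbb F_p$, let $\Gamma_i=\{a\in\Gamma:t\cdot a=i\}$ and $\theta_i=|\Gamma_i|/|\Gamma|$, and put
$$\tau_h=\sum_i(\theta_i\theta_{i+h})^{(3-\varepsilon)/4},\qquad m_h=\sum_i\theta_i\theta_{i+h},\qquad\rho_h=\sum_i\sqrt{\theta_i\theta_{i+h}}.$$
At least two slices $\Gamma_i$ are nonempty, so $\sum_{h\ne0}m_h=1-m_0>0$.

Sort the quadruples counted by $E(\Gamma)$ according to the slices containing their entries. Applying (2) and the hypothesis, and dividing by $E(\Gamma)$, we get
$$1\le\sum_{i_1+i_2=i_3+i_4}(\theta_{i_1}\theta_{i_2}\theta_{i_3}\theta_{i_4})^{(3-\varepsilon)/4}=\sum_h\tau_h^2.$$
Cauchy–Schwarz and the weighted AM–GM inequality $x^{1-\varepsilon}\le x+\varepsilon(1-x)$ give
$$\tau_0^2\le\sum_i\theta_i^{2-\varepsilon}\le m_0+\varepsilon(1-m_0),\qquad
\tau_h^2\le m_h\sum_i(\theta_i\theta_{i+h})^{(1-\varepsilon)/2}\le m_h(\rho_h+p\varepsilon).$$
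Therefore $1-m_0\le\sum_{h\neq0}m_h\big(\rho_h+(p+1)\varepsilon\big)$, and so $\rho_h\ge1-2p\varepsilon$ for some $h\ne0$.

For this $h$, we have $\sum_i(\sqrt{\theta_{i+h}}\pm\sqrt{\theta_i})^2=2\pm2\rho_h$. By Cauchy–Schwarz,
$$\Big|(1-\omega^h)\sum_i\theta_i\omega^i\Big|^2\le\Big(\sum_i|\theta_{i+h}-\theta_i|\Big)^2\le(2-2\rho_h)(2+2\rho_h)\le16p\varepsilon.$$
Since $|1-\omega^h|\ge4/p$ and $\sum_i\theta_i\omega^i=\widehat\Gamma(t)/|\Gamma|$, this proves (4). $\square$

## 3. Proof of Theorem 1

Set
$$q=p^d,\qquad M=q^d|V|,\qquad K=q^{44},\qquad c=q^{-91d},\qquad\varepsilon=q^{-10}c.$$
Note that $q\ge2/\delta\ge2$.

### Step 1. The rows

Let $A$ be the set of $y$ for which $P_y$ has density at least $\delta/2$. By averaging, $A$ has density at least $\delta/2\ge1/q$. For each $y\in A$, choose $U_y\le V$ of dimension at most $d$ with $U_y^\perp\subset2P_y-2P_y$. Then, for all $y_1,\dots,y_4\in A$,
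$$(U_{y_1}+U_{y_2}+U_{y_3}+U_{y_4})^\perp\times\{y_1+y_2-y_3-y_4\}\subset\phi_V\phi_H(P).\tag{5}$$

### Step 2. The extremal choice

For $0\le k\le d$, a *$k$-frame* is a point $\gamma=(y,u_1,\dots,u_k)\in V^{k+1}$ such that $y\in A$ and $u_1,\dots,u_k$ are linearly independent vectors in $U_y$. We write $U_\gamma=U_y$. Each $y$ carries at most $q^d$ $k$-frames, so there are at most $M$ of them in all.

Regard each $\lambda\in\mathbb F_p^k$ as the linear map $V^{k+1}\to V$ given by
$$\lambda(y,u_1,\dots,u_k)=\lambda_1u_1+\dots+\lambda_ku_k.$$
For a nonempty set $S$ of $k$-frames, let $C(S)\le\mathbb F_p^k$ be the space of those $\lambda$ that are constant on $S$. Define the *score*
$$\sigma(S)=K^{\,k+\dim C(S)}\;e(S)\;(|S|/M)^{\varepsilon}.$$

**Choose $k$ and a nonempty set $\Gamma$ of $k$-frames with the largest possible score.**

The set $A$ of $0$-frames has score at least $q^{-1}\cdot q^{-d-1}\ge q^{-3d}$, by (3). Hence $e(\Gamma)(|\Gamma|/M)^\varepsilon\ge q^{-3d}K^{-2d}=c$. Both factors on the left are at most $1$, so
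$$e(\Gamma)\ge c,\qquad|\Gamma|\ge c^{1/\varepsilon}M.\tag{6}$$

Let $H=\operatorname{span}(\Gamma-\Gamma)$. Let $\Gamma^+$ be the set of all $(k+1)$-frames $(\gamma,v)$ with $\gamma\in\Gamma$. Maximality gives three properties.

**(a)** *$R_\Gamma(s)\ge E(\Gamma)/2$ for every $s\in H$.*

A nonempty $S\subset\Gamma$ has $C(S)\supset C(\Gamma)$, so $\sigma(S)\le\sigma(\Gamma)$ gives $e(S)|S|^\varepsilon\le e(\Gamma)|\Gamma|^\varepsilon$. This is the hypothesis of Lemma 3. The claim follows because $2p^3\varepsilon\le c/2\le e(\Gamma)/2$.

**(b)** *$E(\Gamma^+)\le q^{-41}E(\Gamma)$.*

We may assume that $\Gamma^+$ is nonempty. We have $\dim C(\Gamma^+)\ge\dim C(\Gamma)$ and $|\Gamma^+|\le q|\Gamma|$. So $\sigma(\Gamma^+)\le\sigma(\Gamma)$ gives $K\,E(\Gamma^+)\le q^3E(\Gamma)$.

**(c)** *If $\lambda\notin C(\Gamma)$, then $\lambda$ takes each value at most $q^{-10}e(\Gamma)|\Gamma|$ times on $\Gamma$.*

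Let $S$ be a largest level set of $\lambda$ in $\Gamma$, and write $|S|=\theta|\Gamma|$. Then $\lambda$ takes at least $1/\theta$ values on $\Gamma$, and hence on $H$. Thus $S$ lies in a coset of $H\cap\ker\lambda$, a subspace of size at most $\theta|H|$. Summing (a) over $s\in H$ gives $|\Gamma|^4\ge|H|E(\Gamma)/2$. By (3),
$$e(S)\ge|\Gamma|/|H|\ge e(\Gamma)/2.$$
Since $\dim C(S)>\dim C(\Gamma)$, maximality gives $K\theta^\varepsilon/2\le1$. Hence $\theta\le2^{-1/\varepsilon}\le\varepsilon\le q^{-10}e(\Gamma)$.

### Step 3. A union bound

The subspace $Z=\{\lambda(\gamma):\lambda\in C(\Gamma)\}$ does not depend on the choice of $\gamma\in\Gamma$. For $s\in H$ and $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_4)\in\Gamma^4$, define the subspaces
$$T(s)=Z+\{\lambda(s):\lambda\in\mathbb F_p^k\},\qquad U(\boldsymbol\gamma)=U_{\gamma_1}+U_{\gamma_2}+U_{\gamma_3}+U_{\gamma_4}.$$

**Claim.** *Every $s\in H$ has representations $\boldsymbol\gamma,\boldsymbol\gamma'\in\Gamma^4$ with $U(\boldsymbol\gamma)\cap U(\boldsymbol\gamma')\subset T(s)$.*

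Fix $\xi\in V\setminus T(s)$. We count the representations $\boldsymbol\gamma\in\Gamma^4$ of $s$ with $\xi\in U(\boldsymbol\gamma)$. For each of them, write
$$\xi=v_1+v_2-v_3-v_4,\qquad v_i\in U_{\gamma_i}.$$

*Case 1: some $(\gamma_i,v_i)$ lies in $\Gamma^+$.* The four points $(\gamma_i,v_i)$ form a representation of $(s,\xi)$ in the set
$$\Gamma^*=\{(\gamma,v):\gamma\in\Gamma,\ v\in U_\gamma\}.$$
Each quadruple counted by $E(\Gamma)$ has at most $q^3$ lifts counted by $E(\Gamma^*)$, so $E(\Gamma^*)\le q^3E(\Gamma)$. By (2) and (b), the number of $\boldsymbol\gamma$ in this case is at most
$$4E(\Gamma^+)^{1/4}E(\Gamma^*)^{3/4}\le4q^{-8}E(\Gamma).$$

*Case 2: no $(\gamma_i,v_i)$ lies in $\Gamma^+$.* Then $v_i=\lambda^{(i)}(\gamma_i)$ for some $\lambda^{(1)},\dots,\lambda^{(4)}\in\mathbb F_p^k$. Fix one of the at most $q^4$ choices of these maps, and put $\mu_i=\lambda^{(i)}-\lambda^{(1)}$. Then
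$$\xi-\lambda^{(1)}(s)=\mu_2(\gamma_2)-\mu_3(\gamma_3)-\mu_4(\gamma_4).$$
The left side is not in $Z$, so $\mu_i\notin C(\Gamma)$ for some $i\in\{2,3,4\}$. Choose the other two of $\gamma_2,\gamma_3,\gamma_4$, in at most $|\Gamma|^2$ ways. This determines $\mu_i(\gamma_i)$, so by (c) there are at most $q^{-10}e(\Gamma)|\Gamma|$ choices for $\gamma_i$. Then $s$ determines $\gamma_1$. The number of $\boldsymbol\gamma$ in this case is therefore at most
$$q^4\cdot q^{-10}e(\Gamma)|\Gamma|^3=q^{-6}E(\Gamma).$$

Since $q\ge2$, the two cases together account for at most $\frac12q^{-4}E(\Gamma)$ representations. By (a), this is at most $q^{-4}R_\Gamma(s)$.

Now fix any representation $\boldsymbol\gamma'\in\Gamma^4$ of $s$; one exists by (a). There are fewer than $q^4$ vectors $\xi\in U(\boldsymbol\gamma')\setminus T(s)$. By the union bound, there is a representation $\boldsymbol\gamma$ of $s$ for which $U(\boldsymbol\gamma)$ contains none of them. This proves the claim.

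### Step 4. The bilinear forms

Let $W_1=Z^\perp$, and let $W_2$ be the projection of $H$ onto the first coordinate. Choose a linear map $L:W_2\to H$ such that $L(y)$ has first coordinate $y$. Take the forms $Q_i$ to be
$$(x,y)\mapsto x\cdot\lambda(L(y)),$$
where $\lambda$ runs over a basis of a complement of $C(\Gamma)$ in $\mathbb F_p^k$.

Suppose that all these forms vanish at $(x,y)\in W_1\times W_2$, and put $s=L(y)$. Every $\lambda\in C(\Gamma)$ vanishes on $H$, so $x\in T(s)^\perp$. With $\boldsymbol\gamma,\boldsymbol\gamma'$ as in the claim,
$$x\in\big(U(\boldsymbol\gamma)\cap U(\boldsymbol\gamma')\big)^\perp=U(\boldsymbol\gamma)^\perp+U(\boldsymbol\gamma')^\perp.$$
By (5), both subspaces on the right lie in row $y$ of $\phi_V\phi_H(P)$. Thus $x=x_1+x_2-0-0$ with all four terms in that row, and $(x,y)\in\phi_H\phi_V\phi_H(P)$.

It remains to check the bounds. We have $r_1\le\dim C(\Gamma)$ and $r_3=k-\dim C(\Gamma)$, so $r_1+r_3\le d$. The first coordinates of the points of $\Gamma$ take at least $|\Gamma|/q^d$ values, all in one coset of $W_2$. Therefore
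$$r_2\le\log_p(M/|\Gamma|).\tag{7}$$
By (6), this is at most $91d^2/\varepsilon=p^{O(d^2)}$. The proof of Theorem 1 is complete. $\blacksquare$

## Appendix. Polylogarithmic bounds for the original operations

Nothing above depends on this appendix.

**Theorem 4.** *In Theorem 1 one can achieve $r_1+r_3\le d$ and $r_2=O(d^{12})$. In particular, one can achieve $r=O(\ell^{48})$.*

We quote three results about subsets of $G=\mathbb F_p^m$.

- **Polynomial Freiman–Ruzsa** [4]. If $B$ is nonempty and $|B-B|\le J|B|$, then $B$ is covered by $(2J)^{O(1)}$ cosets of a subspace of size at most $|B|$. (The theorem is stated there for sums; the Plünnecke–Ruzsa inequality gives $|B+B|\le J^2|B|$.)
- **Almost-periodicity** ([12]; see [2, Section 1, Step 4]). Let $B_1,B_2$ have density at least $\alpha$, and let $D$ be any set. There is a subspace $F$ of codimension $O(\log^4(2/\alpha))$ such that
$$|\mathbb P(b_1-b_2+f\in D)-\mathbb P(b_1-b_2\in D)|\le1/100,$$
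where $b_1\in B_1$, $b_2\in B_2$ and $f\in F$ are uniform and independent.
- **Kelley–Meka** ([8]; this is [2, Theorem 4] with exponent $2$ and error $1/2$). If $S$ has density $\alpha>0$, there is an affine subspace $\Lambda$ of codimension $O(\log^5(2/\alpha))$ such that $\Gamma=S\cap\Lambda$ satisfies $|\Gamma|\ge\alpha|\Lambda|/2$ and $E(\Gamma)\le\frac54|\Gamma|^4/|\Lambda|$.

**Lemma 5.** *Let $S\subset G$ be nonempty, and put $\eta=e(S)$. There is $\Gamma\subset S$ such that*
$$e(\Gamma)\ge\eta/8,\qquad|\Gamma|\ge\exp(-O(\log^5(2/\eta)))\,|S|,$$
*and $R_\Gamma(s)\ge E(\Gamma)/2$ for all $s\in\operatorname{span}(\Gamma-\Gamma)$.*

*Proof.* We begin with dependent random choice, as in [8]. Put $\nu(t)=|S\cap(S+t)|$ and $D=\{t:\nu(t)\ge\eta|S|/2\}$. Since $\sum\nu=|S|^2$ and $\sum\nu^2=\eta|S|^3$, we have
$$|D|\le2|S|/\eta,\qquad\sum_t\nu(t)^6\ge\eta^5|S|^7,\qquad\sum_{t\notin D}\nu(t)^6\le\eta^5|S|^7/32.$$
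The middle inequality is Jensen's.

Call an ordered pair *bad* if its difference is not in $D$. Let $B=\bigcap_{i=1}^6(S+g_i)$, and let $b(B)$ be the number of bad pairs in $B^2$. Summing over $(g_i)\in G^6$ gives
$$\sum\big(|B|^2-16\,b(B)\big)=|G|\Big(\sum_t\nu(t)^6-16\sum_{t\notin D}\nu(t)^6\Big)\ge\tfrac12\eta^5|S|^7|G|=\tfrac12\eta^5|S|\sum|B|.$$
So we can fix $B$ with $|B|\ge\eta^5|S|/2$ and $b(B)\le|B|^2/16$.

Let $B'$ consist of the points of $B$ with at most $|B|/4$ bad partners in $B$. Then $|B'|\ge3|B|/4$. Any two points of $B'$ have at least $|B|/2$ common good partners, so their difference is a difference of two elements of $D$ in at least $|B|/2$ ways. Hence $|B'-B'|\le2|D|^2/|B|$.

By polynomial Freiman–Ruzsa, $B'$ splits into $w\le(2/\eta)^{O(1)}$ parts, each in a coset of one subspace $F_0$ with $|F_0|\le|B|$. Discard the parts smaller than $|B|/(4w)$. At least $|B|/2$ points remain, and at most a quarter of their pairs are bad. So there are two remaining parts $B_1,B_2$, possibly equal, with $\mathbb P(b_1-b_2\in D)\ge3/4$. Each has density at least $1/(4w)$ in its coset, and $|F_0|\ge|B|/(4w)$.

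Translate and apply almost-periodicity inside $F_0$. We obtain $F\le F_0$ of codimension $O(\log^4(2/\eta))$ and a coset $g+F$, at least half of which lies in $D$. Then
$$\sum_{a\in S}|S\cap(a+g+F)|=\sum_{t\in g+F}\nu(t)\ge\eta|S||F|/4.$$
Thus $S$ has density at least $\eta/4$ on some coset of $F$.

Apply Kelley–Meka inside that coset to obtain $\Lambda$ and $\Gamma$. The size bound follows, and $e(\Gamma)\ge\eta/8$ by (3). For $s\in\operatorname{span}(\Gamma-\Gamma)$, the frequencies constant on $\Lambda$ contribute $|\Gamma|^4/|\Lambda|$ to both $R_\Gamma(s)$ and $E(\Gamma)$ in (1). Therefore
$$R_\Gamma(s)\ge2|\Gamma|^4/|\Lambda|-E(\Gamma)\ge\tfrac35E(\Gamma).\qquad\square$$

*Proof of Theorem 4.* Define the score with $K=q^{48}$ and $\varepsilon=1/(C_0d^{10})$, where $C_0$ is large in terms of $p$. Let $S$ maximise it. As in (6), both $e(S)$ and $(|S|/M)^\varepsilon$ are at least $q^{-99d}$.

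Lemma 5 gives $\Gamma\subset S$ satisfying (a), with $e(\Gamma)\ge e(S)/8$ and $|\Gamma|\ge\exp(-O(d^{10}))|S|$. For large $C_0$ we have $(|\Gamma|/|S|)^\varepsilon\ge1/2$, so every score is at most $16\sigma(\Gamma)$.

The comparison used for (b) now gives $K\,E(\Gamma^+)\le16q^3E(\Gamma)$, so (b) holds. The comparison used for (c) gives $K\theta^\varepsilon/2\le16$. Hence $\theta\le2^{-1/\varepsilon}\le q^{-10}e(\Gamma)$ for large $C_0$, so (c) holds.

Steps 3 and 4, up to and including (7), use only (a), (b) and (c). They give $r_1+r_3\le d$ and
$$r_2\le\log_p(M/|\Gamma|)\le99d^2/\varepsilon+O(d^{10})=O(d^{12}).\qquad\blacksquare$$
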